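# Confluent center manifolds in arbitrary codimension: existence, Borel summability, and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimeš constructed canonical bounded solutions of nonlinear systems that unfold a double singular point. We construct them for singular points of any multiplicity k+1, with any invertible linear part and for all small values of the parameter. We prove uniform Gevrey asymptotics and an optimal bound on the radius of the Borel transform. For every k, each canonical solution over the complement of the discriminant is the analytic continuation of a Borel sum of the formal solution. On the other hand, for every k ≥ 2 the formal solution can, at other points, fail to be summable in every direction.

## 1. The problem and previous results

Let $k,m\ge1$ and $p=(x,\epsilon)\in\mathbb C\times\mathbb C^k$. Put
$$P(p)=x^{k+1}+\epsilon_{k-1}x^{k-1}+\dots+\epsilon_0,\qquad X=P\,\partial_x .$$
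We study
$$Xy=My+f(p,y),\qquad y\in\mathbb C^m, \tag{1}$$
where $M$ is invertible and $f$ is a holomorphic germ with $f(0,0)=0$ and $D_yf(0,0)=0$. Its small solutions are the center manifolds of an unfolded saddle-node of codimension $k$.

The best previous results known to us are these.

- At $\epsilon=0$ the formal solution is $k$-summable [Br, RS].
- Glutsyuk [G] proved that, along generic nonresonant deformations, local analytic solutions converge to these sums.
- Rousseau and Teyssier [RT] constructed the unfolded solutions for all $k$ when $m=1$.
- Hurtubise, Lambert and Rousseau [HLR, HR] treated, for all $k$, the normalization of nonresonant linear systems. This is a special Riccati case of (1).
- Klimeš [K] treated arbitrary $M$ and $f$ when $k=1$. He also showed that in a central region his solution is a Borel sum of the formal solution in $(x,\epsilon)$.

In [K, §2.4] the general case is left open. Based on the family $x^{k+1}-\epsilon$, it is also suggested there that summability is particular to $k=1$.

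**What is new.** Theorem 1 extends the main theorem of [K] to all $k$, with no condition on the spectrum and with multiple roots of $P$ allowed. Theorem 2 gives Gevrey asymptotics on the whole domain, and an optimal constant; this strengthens [K] even for $k=1$. Theorems 3 and 4 answer the question about summability. It holds for all $k$ on an explicit open cone in the domain of each solution, and it can fail in every direction for $x^{k+1}-\epsilon$ when $k\ge2$.

## 2. Statements

### Notation

Let $s\in\mathbb C$ act by $s\cdot p=(sx,(s^{k+1-j}\epsilon_j)_j)$. Put
$$\|\epsilon\|=\max_j|\epsilon_j|^{1/(k+1-j)},\qquad \|p\|=\max(|x|,\|\epsilon\|).$$
Ordinary norms are written $|\cdot|$. Let $\Phi^t$ be the complex flow of $X$, continued along the segment $[0,t]$. Then
$$\Phi^t(s\cdot p)=s\cdot\Phi^{s^kt}(p). \tag{2}$$
Let $d(p)\in(0,\infty]$ be the radius of the largest disc about $0$ on which $t\mapsto\Phi^tp$ is defined. It is lower semicontinuous, $d(s\cdot p)=|s|^{-k}d(p)$, and $d(\Phi^tp)\ge d(p)-|t|$. A direction $\phi$ is *complete* for $p$ if $\Phi^tp$ is defined for all $t\in e^{i\phi}\mathbb R$.

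Equation (1) says that $y$ is a fixed point of
$$\mathcal Fv=M^{-1}(Xv-f(p,v)).$$
On formal series without constant term, $\mathcal F$ raises the weighted order of a difference by at least one. So there is a unique formal solution $\hat y=\sum_{N\ge1}\hat y_N$, where the $\hat y_N$ are polynomials with $\hat y_N(s\cdot p)=s^N\hat y_N(p)$. We write $y^*(p)$ for the holomorphic solution of $My^*+f(p,y^*)=0$ with $y^*(0)=0$.

A series $\sum a_Ns^N$ is *$k$-summable in direction $\sigma$* if some holomorphic function $g$, on a sector bisected by $\sigma$ and of opening $>\pi/k$, satisfies
$$\Big|g(s)-\sum_{j<N}a_js^j\Big|\le C^{N+1}\,\Gamma(1+N/k)\,|s|^N\quad\text{for all }N. \tag{3}$$
The sum $g$ is unique and is given by the Borel–Laplace integral of order $k$. Summation is an injective homomorphism of algebras [Ba].

Fix a nonempty open interval $I$ such that
$$\operatorname{Re}(e^{i\theta}\lambda)\ne0\qquad(\theta\in\bar I,\ \lambda\in\operatorname{Spec}M).$$
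Such intervals exist for every invertible $M$, and their length $|I|$ is less than $\pi$.

### Zones and cells

The *separatrices* of $e^{i\theta}X$ are its real trajectories that reach $\infty$ in finite time. Call $\theta$ *regular* for $\epsilon$ if no separatrix joins $\infty$ to itself. We use two known facts.

**(Z1)** [DES; BD, §2]. If $\theta$ is regular, the $2k$ separatrices cut the complement of the roots into at most $2k$ *zones*. Each zone is the biholomorphic image, under a solution $\psi$ of $\dot x=P$, of a strip or half-plane $Z^0_\theta$, where
$$Z_\theta^\Lambda=\{t:\ \operatorname{Im}e^{-i\theta}(t-a)>\Lambda,\ \ \operatorname{Im}e^{-i\theta}(a'-t)>\Lambda\}.$$
For a half-plane one of the two conditions is omitted. At the *corners* $a,a'$ the function $\psi$ tends to $\infty$. It extends holomorphically to the rest of the boundary, which it maps onto the adjacent separatrices. The corners correspond to the $2k$ sectors between separatrices at $\infty$. Trajectories in a zone tend to roots at both ends.

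**(Z2)** [DES; HR, §2]. The parameters with simple roots for which $0$ is regular form $\frac1{k+1}\binom{2k}k$ domains. Over each there are $k$ zones, all strips. The $k$ numbers $a'-a$ define a biholomorphism of the domain onto $\mathbb H^k$, where $\mathbb H$ is the upper half-plane.

A *cell* is a choice of one such domain and one of its zones. There are $\binom{2k}{k-1}$ cells. A point $p=(\psi(t),\epsilon)$ of a cell has coordinates $w\in\mathbb H^{k+1}$: these are $w_0=t-a$, $w_1=a'-t$, and the numbers $a'-a$ of the other $k-1$ strips. Write $p=\Psi(w)$.

By (2), $\Psi(\zeta w)=\zeta^{-1/k}\cdot\Psi(w)$ for $\zeta>0$. By analytic continuation this holds whenever $w,\zeta w\in\mathbb H^{k+1}$. The same formula therefore extends $\Psi$ to a local biholomorphism on
$$\mathcal W=\bigcup_{\theta\in I}e^{i\theta}\mathbb H^{k+1}.$$
On $e^{i\theta}\mathbb H^{k+1}$ it parametrizes zones of direction $\theta$.

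### Results

For constants $r,\Lambda,\delta>0$, define:

- $K_\theta$, the set of $p$ such that $\Phi^tp$ is defined and $\|\Phi^tp\|\le r$ for all $t\in e^{i\theta}\mathbb R$;
- for each cell, the set $\mathcal D$ of $w\in\mathcal W$ such that $\|\epsilon(w)\|<\delta$ and, for some $\theta\in I$, we have $e^{-i\theta}w\in\mathbb H^{k+1}$ and $\operatorname{Im}e^{-i\theta}w_j>\Lambda$ for $j=0,1$.

**Theorem 1 (existence).** There are positive constants $\rho,r,\Lambda,C$ and $\delta'\le\delta$ with the following properties.

**(a)** For $\theta\in I$ and $p\in K_\theta$, exactly one solution of (1) along the trajectory $\Phi^tp$, $t\in e^{i\theta}\mathbb R$, is bounded by $\rho$. Its value $y_\theta(p)$ at $p$ is continuous in $(\theta,p)$. On $K_\theta$,
$$|y_\theta(p)-y_\theta(p')|\le C|p-p'|,\qquad |y_\theta-y^*|\le C|P|.$$

**(b)** For every $\epsilon$ with $\|\epsilon\|<\delta'$ there is an open interval $J\subset I$ of regular directions with the following property. For each zone, the functions $y_\theta\circ\psi$ glue to a holomorphic solution on $T=\bigcup_{\theta\in J}Z_\theta^\Lambda$. These at most $2k$ ramified domains $\psi(T)$ cover the disc $|x|<\delta'$ minus the roots.

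**(c)** For each cell, $\mathcal D$ is connected, and $Y(w)=y_\theta(\Psi(w))$ is well defined and holomorphic on $\mathcal D$. The sets $\Psi(\mathcal D)$ cover all $p$ with $\|p\|<\delta'$ for which $P(p)\neq0$ and the roots are simple.

**(d)** Let $\epsilon\to0$ while $\theta\in I$ stays a fixed positive distance from the nonregular directions. Then $y_\theta(x,\epsilon)=y_\theta(x,0)+O(|\epsilon|)$, uniformly on compact subsets of the domains $\psi(Z_\theta^\Lambda)$ for $\epsilon=0$. The limits are the classical $k$-sums.

**(e)** If $\operatorname{Re}(e^{i\theta}\lambda)>0$ for all $\lambda\in\operatorname{Spec}M$ and $\|\epsilon\|<\delta$, then $y_\theta$ extends holomorphically to a neighborhood of every simple root that is attracting for $e^{i\theta}X$.

For $k=1$ there is one cell, and we recover the spiraling domains of [K].

**Theorem 2 (Gevrey estimates).**

**(a)** There is $C$ such that, for all $\theta\in I$, $p\in K_\theta$ and $N\ge1$,
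$$\Big|y_\theta(p)-\sum_{j<N}\hat y_j(p)\Big|\le C^{N+1}\,\Gamma(1+N/k)\,\|p\|^N .$$

**(b)** Let $\lambda_*=\min\{|\lambda|:\lambda\in\operatorname{Spec}M\}$. For every $p\in\mathbb C^{k+1}$,
$$\limsup_{N\to\infty}\Big(\frac{|\hat y_N(p)|}{\Gamma(1+N/k)}\Big)^{k/N}\le\frac1{\lambda_*\,d(p)} .$$
Equality holds at every $p$ for the equation $Xy=\lambda y-x$.

**Theorem 3 (summability).**

**(a)** Let $J$ be an open interval of complete directions for $p$. The series $\hat y(s\cdot p)=\sum\hat y_N(p)s^N$ is $k$-summable in every direction $\sigma$ with $[k\sigma-\frac\pi2,k\sigma+\frac\pi2]\subset J-I$. Its sum is $y_\theta(s\cdot p)$, where $\theta\in I$ and $\theta+k\arg s\in J$.

**(b)** Take any cell, and any $w\in\mathcal W$ whose coordinates lie in a common sector of opening $<|I|$. For small $s>0$, $Y(s^{-k}w)$ is a $k$-sum of $\hat y(s\cdot\Psi(w))$. Consequently $Y$ and $\hat y$ satisfy the same polynomial differential relations in $(x,\epsilon)$ with coefficients holomorphic near $\{\|p\|\le r\}$.

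**(c)** If $\operatorname{Spec}M$ lies on a line through $0$, then for every $p$ the series $\hat y(s\cdot p)$ is $k$-summable in all but countably many directions.

Part (a) belongs with the general summability criteria for singular perturbations; see Nikolaev [N]. The main point is (b), which applies to every cell and every spectrum.

**Theorem 4 (failure of summability).** Let $k\ge2$, and let $\epsilon^*$ be the parameter with $P=x^{k+1}-1$. There are a system (1) and a nonempty open set $\Omega\subset\mathbb C$ such that, for a dense set of $x\in\Omega$, the series $\hat y(s\cdot(x,\epsilon^*))$ is $k$-summable in no direction.

**Methods.** Rotating the time direction is an idea from [RT, HLR, K], and summing along the weighted action follows [K]. Section 4 uses the Lyapunov–Perron method, and Section 5 an iteration in the style of Neishtadt. Section 7 is inspired by the new Stokes lines of Berk, Nevins and Roberts, and by broken lines in the scattering diagrams of Kontsevich–Soibelman and Gross.

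## 3. Geometry, uniformly in the parameter

**Lemma 5.** There is $C_0=C_0(k)$ such that:

1. $d(p)\ge C_0^{-1}\|p\|^{-k}$ and $\|p\|\le C_0\max(\|\epsilon\|,d(p)^{-1/k})$.
2. There are at most $2^k$ nonregular directions modulo $\pi$. For each strip, $\arg(a'-a)$ is nonregular and $|a'-a|\ge C_0^{-1}\|\epsilon\|^{-k}$.
3. When $\theta$ moves in an interval of regular directions, each zone keeps the same corners and the same function $\psi$, analytically continued.

*Proof.* The first inequality follows from compactness and (2).

For $\|\epsilon\|\le1$ write $\int_\infty^xdx/P=-\zeta^k/k$. Here $\zeta=1/x+\cdots$ is a coordinate at $\infty$, valid on a disc $|\zeta|<c$ independent of $\epsilon$. Moving $\zeta$ radially to $0$ is a straight motion in time that ends at $x=\infty$. Hence $d(p)\le C|x|^{-k}$ for $|x|\ge C$. By (2) this holds whenever $|x|\ge C\|\epsilon\|$. This proves 1.

The inverse $\psi_\epsilon(t)$ of $t=-\zeta^k/k$ is defined on the Riemann surface of $t^{1/k}$ for $0<|t|<C_0^{-1}\|\epsilon\|^{-k}$. Continue it along rays, which parametrize the separatrices. If a ray stops at a finite point $\omega$, call $\omega$ a *tip*. The separatrix is then a Jordan curve through $\infty$, so $\omega$ is $\pm2\pi i$ times a sum of residues of $dx/P$. The sum of all residues is zero, so there are at most $2^k$ such numbers up to sign. Seen from the corner $a$, the point $a'-a$ is a tip. This proves 2.

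For 3, place a corner at $0$. By symmetry assume that the zone lies in $\theta<\arg t<\theta+\pi$. The finite set of tips in this half-plane does not change while $\theta$ stays regular. If it is empty, the zone is the half-plane. Otherwise, by (Z1), the other corner is the unique tip minimizing $\operatorname{Im}e^{-i\theta}\omega$. A unique minimizer in a fixed finite set is locally constant in $\theta$. ∎

**Lemma 6.** Given $\Lambda$, there is $\delta'>0$ with the following property. For each $\|\epsilon\|<\delta'$ there is an open interval $J\subset I$ of regular directions such that the sets $\psi(Z_\theta^\Lambda)$, $\theta\in J$, cover the disc $|x|<\delta'$ minus the roots.

*Proof.* Put $\eta=|I|/2^{k+3}$. By Lemma 5, $I$ contains an open interval $J$ of regular directions of length $>4\eta$. Let $\theta_0$ be its midpoint and $J'=[\theta_0-\eta,\theta_0+\eta]$.

Write a non-root $x$ as $\psi(t)$ with $t\in\overline{Z^0_{\theta_0}}$. Then $|t-a|$ and $|a'-t|$ are at least $d(p)$. Put
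$$g_0(\theta)=\operatorname{Im}e^{-i\theta}(t-a),\qquad g_1(\theta)=\operatorname{Im}e^{-i\theta}(a'-t),$$
with the value $+\infty$ for a missing corner. For a strip, $g_0+g_1>0$ on $J$, so $g_0+g_1\ge|a'-a|\sin\eta$ on $J'$.

If $g_0=g_1$ at some point of $J'$, both are at least $\frac12|a'-a|\sin\eta$ there. Otherwise one of them, say $g_0$, is the smaller throughout $J'$. Since $g_0(\theta_0)\ge0$, some $\theta\in J'$ gives $g_0(\theta)\ge|t-a|\sin\eta$.

In both cases Lemma 5 gives $\min(g_0,g_1)\ge\frac12C_0^{-1}\|p\|^{-k}\sin\eta$ at some $\theta\in J'$. This exceeds $\Lambda$ when $\delta'$ is small. ∎

## 4. Proof of Theorem 1

Let $\Pi_\pm$ be the spectral projections of $M$ for the eigenvalues with $\pm\operatorname{Re}(e^{i\theta}\lambda)>0$, $\theta\in I$. Put $G(t)=e^{tM}\Pi_-$ on $e^{i\theta}\mathbb R_{>0}$ and $G(t)=-e^{tM}\Pi_+$ on $e^{i\theta}\mathbb R_{<0}$. Then $|G(t)|\le C_1e^{-2\gamma|t|}$ for some $\gamma>0$, uniformly in $\theta\in I$. For bounded continuous $g$, the only bounded solution of $\dot u=Mu+g$ on $e^{i\theta}\mathbb R$ is $G*g$.

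Choose the constants in the following order.

1. Take $0<\kappa\le\min(1,\gamma/4C_1)$.
2. Take $\rho$, and then $r$, so small that $f$ is holomorphic near $\{\|p\|\le r,\ |y|\le\rho\}$ and, on this set,
$$|D_yf|\le\kappa,\quad|f(p,0)|\le\kappa\rho,\quad|y^*|\le\rho,\quad|\partial_xP|\le\gamma.$$
3. Take $\delta,\Lambda$ with $C_0\max(\delta,\Lambda^{-1/k})<r$.

Section 5 will require $\kappa$ and $r$ to be smaller still. Since $d>\Lambda$ on $\psi(Z_\theta^\Lambda)$, Lemma 5 gives
$$\psi(Z_\theta^\Lambda)\times\{\epsilon\}\subset K_\theta\qquad(\|\epsilon\|<\delta). \tag{4}$$

**A stability estimate.** Suppose that $u$ is $C^1$ on $e^{i\theta}\mathbb R$, that $u$ and $\dot u$ are bounded, and that $|\dot u-Mu|\le\kappa|u|+g$. Then
$$|u(0)|\le\frac{4C_1}\gamma\,\sup_te^{-\gamma|t|}g(t). \tag{5}$$
Indeed, $u=G*(\dot u-Mu)$, and convolution with $G$ has norm at most $2C_1/\gamma$ for the norm $\sup e^{-\gamma|t|}|u|$.

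**(a)** Consider continuous functions of $(\theta,p)$, with $\theta\in I$ and $p\in K_\theta$, that are bounded by $\rho$. The operator
$$(\mathcal Ty)_\theta(p)=\int_{e^{i\theta}\mathbb R}G(-t)\,f\big(\Phi^tp,\,y_\theta(\Phi^tp)\big)\,dt$$
maps this set to itself and is a contraction. Its fixed point solves (1) along trajectories. Uniqueness follows from (5) with $g=0$.

For $p,p'\in K_\theta$, Gronwall's inequality gives $|\Phi^tp-\Phi^tp'|\le Ce^{\gamma|t|}|p-p'|$. Applying (5) to $y_\theta(\Phi^tp)-y_\theta(\Phi^tp')$ gives the Lipschitz bound.

Since $XP=P\,\partial_xP$, we have $|P(\Phi^tp)|\le e^{\gamma|t|}|P(p)|$. Applying (5) to $(y_\theta-y^*)(\Phi^tp)$, with $g=|Xy^*|\le C|P|$, gives the second bound.

We need two further properties. Both are proved for the iterates $\mathcal T^n0$ by induction, and pass to the uniform limit.

**(P1)** *If $\chi$ is a holomorphic map from a complex manifold into $K_\theta$, then $y_\theta\circ\chi$ is holomorphic.*

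Indeed, for $t\in e^{i\theta}\mathbb R$ the map $\Phi^t\circ\chi$ is again such a map, and the integral converges uniformly.

**(P2)** *If $p\in K_\theta$ for all $\theta\in[\theta_1,\theta_2]\subset I$, then $y_\theta(p)$ is constant on this interval.*

Let $B$ be the union of the lines $e^{i\theta}\mathbb R$, $\theta\in[\theta_1,\theta_2]$. Suppose that $u_n(t)=(\mathcal T^n0)_\theta(\Phi^tp)$ defines one continuous function on $B$, holomorphic in the interior. Put $g=f(\Phi^tp,u_n)$. By Cauchy's theorem, $u_{n+1}(0)=\int G(-t)g(t)\,dt$ does not depend on $\theta$. The formula
$$u_{n+1}(t)=e^{tM}u_{n+1}(0)+\int_0^te^{(t-t')M}g(t')\,dt'$$
completes the induction.

**(b), (c)** For a given $t$ or $w$, the admissible $\theta$ form an interval. Gluing and holomorphy therefore follow from (4), (P1) and (P2). Lemma 6 gives both covering statements. The set $\mathcal D$ is stable under multiplication by real numbers $\ge1$, and a large dilation moves any compact subset of the connected set $\mathcal W$ into $\mathcal D$. Hence $\mathcal D$ is connected.

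**(d)** By Lemma 5(2) the widths of all strips tend to infinity. Also $\psi_\epsilon\to\psi_0$ locally uniformly. So the given compact set eventually lies in a domain $\psi(Z^\Lambda_\theta)$ for $\epsilon$, and (a) applies. At $\epsilon=0$ the complete directions of a point $x\neq0$ form intervals of length $\pi$. Theorem 3(a), whose proof does not use (d), then identifies the limits as $k$-sums.

**(e)** Here $\Pi_-=0$, so $\mathcal T$ involves only the forward trajectory. The construction and (P1) thus hold on the larger set of points whose forward trajectory stays in $\{\|p\|\le r\}$. This set contains a neighborhood of each attracting simple root. ∎

## 5. Proof of Theorem 2

Fix $0<R<\lambda_*$. By the spectral radius formula and Stirling's formula, there is an integer $L\ge1$ such that $h=L/R$ satisfies
$$|M^{-L}|\,L!\,h^{-L}\le\tfrac12e^{-L}.$$
For real $n\ge0$ put
$$\nu_n(p)=\max\Big\{\frac{\|\epsilon\|}\delta,\ \Big(\frac{\Lambda+nh}{d(p)}\Big)^{1/k}\Big\},\qquad U_n=\{\nu_n<1\}.$$
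The $U_n$ are open neighborhoods of $0$ contained in $\{\|p\|<r\}$. Write $\|\cdot\|_n$ for the supremum norm on $U_n$.

If $p\in U_{n+\tau}$ and $|t|\le\tau h$, then $\Phi^tp\in U_n$. Also $\nu_n(s\cdot p)=|s|\nu_n(p)$. Cauchy's inequality in $t$ and in $s$ therefore gives
$$\|X^jv\|_{n+\tau}\le j!\,(\tau h)^{-j}\|v\|_n,\qquad |v_N(p)|\le\|v\|_n\,\nu_n(p)^N. \tag{6}$$
Here $v_N$ is the part of $v$ of weight $N$, and the second bound holds for all $p\in\mathbb C^{k+1}$.

**Lemma 7.** If $\kappa$ and $r$ are small enough, then $V_n=\mathcal F^{nL}0$ is holomorphic on $U_n$, and
$$\|V_n\|_n\le\rho,\qquad\|\mathcal FV_n-V_n\|_n\le\rho e^{-nL},\qquad\|V_{n+1}-V_n\|_{n+1}\le\rho e^{-nL}.$$

*Proof.* Put $A=1+|M^{-1}|(R+1)$. By (6), on functions bounded by $\rho$, the map $\mathcal F$ is $A$-Lipschitz from $\|\cdot\|_n$ to $\|\cdot\|_{n+1/L}$.

Put $\rho_0=\rho/(2A)^L$ and take $r$ so small that $\|\mathcal F0\|_0\le\rho_0/(2LA^L)$. Then the first $L$ iterates of a function bounded by $\rho_0$ are bounded by $\rho$, and $\|\mathcal F^L0\|_1\le\rho_0/2$.

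For two such functions, the differences $e_j=\mathcal F^jv-\mathcal F^jv'$ satisfy $e_{j+1}=M^{-1}(X-B_j)e_j$, with holomorphic matrices $|B_j|\le\kappa$. Expand the product. One term is $M^{-L}X^Le_0$, and every other term contains some $B_j$. By (6),
$$\|e_L\|_{n+1}\le\big(\tfrac12e^{-L}+C\kappa\big)\|e_0\|_n,$$
where $C$ depends only on $M,R,L$. For small $\kappa$, the map $\mathcal F^L$ is thus $e^{-L}$-Lipschitz from the $\rho_0$-ball on $U_n$ into the $\rho_0$-ball on $U_{n+1}$. Iterate this on the pairs $(0,\mathcal F0)$ and $(0,V_1)$. ∎

Put $\Delta_i=V_{i+1}-V_i$. Since $V_n$ agrees with $\hat y$ up to weight $nL$, we have $\hat y_N=\sum_i(\Delta_i)_N$, a finite sum. By (6),
$$|(\Delta_i)_N(p)|\le\rho\, e^{-iL}\nu_{i+1}(p)^N. \tag{7}$$

**(b)** Sum (7) over $i$, using $L=Rh$, and compare with $\int_0^\infty e^{-Ru}u^{N/k}du$. This gives
$$|\hat y_N(p)|\le C\Big(\frac{\Gamma(1+N/k)}{(R\,d(p))^{N/k}}+\Big(\frac{\|\epsilon\|}\delta\Big)^N\Big).$$
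Let $N\to\infty$ and then $R\to\lambda_*$.

For $Xy=\lambda y-x$ we have $\hat y_{1+nk}=\lambda^{-n-1}X^nx$. The series $\sum t^nX^nx/n!$ is the Taylor series of the flow and has radius exactly $d(p)$. This gives equality.

**(a)** Take $R=\lambda_*/2$. We first show that, with $c=\min(L,\gamma h)$,
$$|y_\theta(p)-V_n(p)|\le Ce^{-cn}\qquad(p\in K_\theta\cap U_{2n+1}). \tag{8}$$
For $|t|\le(n+1)h$ we have $\Phi^tp\in U_n$. Multiply $(y_\theta-V_n)(\Phi^tp)$ by a smooth cutoff that equals $1$ for $|t|\le nh$, vanishes for $|t|\ge(n+1)h$, and has derivative bounded independently of $n$. By Lemma 7, estimate (5) applies with $g=Ce^{-nL}+C\,\mathbf 1_{|t|\ge nh}$. This proves (8).

Now let $p\in K_\theta$, $p\ne0$. By Lemma 5 there is a constant $A_0$ such that $q_i=A_0(i+1)^{1/k}\|p\|$ satisfies $\nu_{2i+1}(p)\le q_i/2$ for all $i\ge0$. Let $n$ be the largest index with $q_n\le1$, or $n=0$ if there is none. The bound in (8) holds in both cases, and $2q_i>1$ for $i\ge n$. At $p$ we have
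$$y_\theta-\sum_{j<N}\hat y_j=(y_\theta-V_n)+\sum_{i<n}\sum_{j\ge N}(\Delta_i)_j-\sum_{i\ge n}\sum_{j<N}(\Delta_i)_j .$$
The first term is at most $Ce^{-cn}(2q_n)^N$. By (7), each inner sum is at most $2\rho e^{-ci}(2q_i)^N$. The total is therefore at most
$$C(2A_0\|p\|)^N\sum_{i\ge0}e^{-ci}(i+1)^{N/k},$$
and the last sum is at most $C^{N+1}\Gamma(1+N/k)$. ∎

## 6. Proof of Theorem 3

**(a)** The map $t\mapsto\Phi^tp$ is holomorphic near $0$ and on the open double cone with directions in $J$. So for a compact interval $J'\subset J$, the function $d(\Phi^tp)$ is bounded below on the double cone over $J'$. By Lemma 5, $\|\Phi^tp\|$ is bounded there.

By (2), for small $|s|$ we have $s\cdot p\in K_\theta$ whenever $\theta+k\arg s\in J'$. By (P1) and (P2), the functions $y_\theta(s\cdot p)$ glue to one holomorphic function on the sector $k\arg s\in J'-I$. Theorem 2(a) gives (3) on this sector.

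**(b)** The directions $\phi$ with $e^{-i\phi}w\in\mathbb H^{k+1}$ include an open interval $J$ that meets $I$ and has length $>\pi-|I|$. For these directions $\Psi(w)$ lies in a zone, so they are complete. The interval $J-I$ contains $0$ and has length $>\pi$. Since $s\cdot\Psi(w)=\Psi(s^{-k}w)$, part (a) gives the first claim.

The estimates are locally uniform in $w$. By Cauchy's formula, the derivatives of the sum with respect to $p$ are the sums of the formal derivatives. Summation is an injective homomorphism that sends convergent series to their usual sums. So a relation holds for $\hat y$ if and only if it holds for $Y$ on a nonempty open subset of the connected set $\mathcal D$, that is, on all of $\mathcal D$.

**(c)** Here $I$ can be taken arbitrarily close to an interval $(\theta_*-\frac\pi2,\theta_*+\frac\pi2)$. So (a) applies whenever $k\sigma+\theta_*$ is interior to the set of complete directions.

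If $x$ is a root, all directions are complete. Otherwise let $\phi$ be regular and use Lemma 5(3). If $x$ lies in a zone, it stays in that zone for nearby directions. If $x$ lies on a separatrix, it enters one of the adjacent zones when $\phi$ moves slightly either way. Thus the incomplete directions can accumulate only at the finitely many nonregular directions modulo $\pi$, and their closure is countable. ∎

## 7. Proof of Theorem 4

### The example

Let $\dot z=z^{k+1}-1$, $z(0)=0$. The description of the time coordinate in [CR, §2] gives a regular $(k+1)$-gon $\Delta$ with the following properties.

- The function $z$ is holomorphic on $\Delta$ minus the vertices.
- It extends across each side $e$, periodically, to the open half-plane $H_e$ beyond $e$. It is bounded there away from $\partial H_e$.
- At a vertex $a$ it has a branch point, with $z\sim\mathrm{const}\,(t-a)^{-1/k}$.

We work on the simply connected surface obtained by gluing the $H_e$ to the interior of $\Delta$ along the open sides.

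Take consecutive vertices $a_1,b,a_2$, and put $e_i=[a_i,b]$. Take $v$ in the interior of the triangle $a_1ba_2$, and set
$$\lambda_1=\frac1{a_1-v},\qquad\lambda_2=\frac1{a_2-v},\qquad\lambda_3=\frac1{b-v}.$$
Then $\lambda_3=-\alpha_1\lambda_1-\alpha_2\lambda_2$ with $\alpha_1,\alpha_2>0$. Consider
$$Xy_i=\lambda_iy_i-x\quad(i=1,2),\qquad Xy_3=\lambda_3y_3-x\sum_{n\in\mathbb N^2}F_ny_1^{n_1}y_2^{n_2}, \tag{9}$$
with $F\in\ell^1(\mathbb N^2)$. At the point $s\cdot(z(t),\epsilon^*)$ we have $X=\hbar\partial_t$, where $\hbar=s^k$. Hence $\hat y_i=s\hat u_i$ and $\hat y_3=\sum F_ns^{1+|n|}\hat S_n$, where the series $\hat u_i,\hat S_n$ in $\hbar$ solve
$$(\lambda_i-\hbar\partial_t)\hat u_i=z,\qquad(\lambda_3-\hbar\partial_t)\hat S_n=z\,\hat u_1^{n_1}\hat u_2^{n_2}.$$
We will show that the singular directions of the series $\hat S_n(t_0)$, taken together, are dense in an interval.

### Walls and lines

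Given $t_0$, a direction $\vartheta$, and $j\in\mathbb N^2$, put
$$\mu_j=\lambda_3-j_1\lambda_1-j_2\lambda_2,\qquad\omega_j(t)=\lambda_3(t-t_0)+\sum_{i=1,2}j_i\lambda_i(a_i-t).$$
Let $h_i(t)=\operatorname{Im}e^{-i\vartheta}\lambda_i(a_i-t)$. The *wall* $W_i$ is the line $h_i=0$, and its *plus side* is the side containing $b$. Let $\ell_j$ be the line $\operatorname{Im}e^{-i\vartheta}\omega_j=0$, oriented by $e^{i\vartheta}/\mu_j$.

Choose a small disc $B$ about $v$ and a point $v-\eta(b-v)\in B$ with $\eta>0$. Then choose a much smaller disc $B_0$ about that point, and a small open interval $D\ni0$. For $t_0\in B_0$ and $\vartheta\in D$ the following hold.

**(G1)** The point $t_0$ is strictly on the minus side of both walls. A ray of direction $e^{i\vartheta}/\lambda_i$ that starts in $\Delta$ on the plus side of $W_i$ leaves $\Delta$ through $e_i$. If it starts in $B$ on the minus side, it leaves through the other side of $\Delta$ at $a_i$.

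**(G2)** Every $\ell_j$ crosses both walls inside $B$, from minus to plus. It then leaves $\Delta$ through $e_1\cup e_2$.

To see this, note that $\mu_j$ is a positive combination of $-\lambda_1$ and $-\lambda_2$. So $e^{i\vartheta}/\mu_j$ points into the quadrant between the walls that contains $b$. The equation of $\ell_j$ is
$$\sum_i(\alpha_i+j_i)h_i(t)=\sum_i\alpha_ih_i(t_0).$$
The right side vanishes when $\vartheta=0$ and $t_0$ is the center of $B_0$. So the crossings are close to $v$, uniformly in $j$.

**(G3)** The line $\ell_j$ passes through $b$ exactly when $\vartheta=\vartheta_j:=\arg\omega_j(b)$. These directions are dense in $D$.

Indeed, $\omega_j(b)=\lambda_3(b-t_0)+j_1A_1+j_2A_2$, where $A_i=1-\lambda_i/\lambda_3\notin\mathbb R$. Moreover $\alpha_1A_1+\alpha_2A_2=1+\alpha_1+\alpha_2>0$. So $A_1,A_2$ span an open sector of opening $<\pi$ that contains $e^{iD}$ and all the $\omega_j(b)$. The arguments of the $\omega_j(b)$ are dense among the directions of this sector.

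**Proposition 8.** Suppose that $\vartheta_n\in D$, and that $\vartheta_j\ne\vartheta_n$ for all $j\le n$ (componentwise) with $j\ne n$. Then $\hat S_n(t_0)$ is not 1-summable in direction $\vartheta_n$.

*Proof.* We construct the Borel sums in nearby directions and show that they jump. All estimates are for $\hbar\to0$ in closed subsectors of $|\arg\hbar-\vartheta|<\pi/2$. Put
$$R_\mu g(t)=\frac1\hbar\int_t^{t+\infty e^{i\vartheta}/\mu}e^{-\mu(t'-t)/\hbar}g(t')\,dt',$$
so that $(\mu-\hbar\partial_t)R_\mu g=g$.

Since $k\ge2$, the singularities of $z$ are integrable. So $R_\mu z=O(1/\hbar)$, uniformly up to the position in which the ray hits a vertex $a$. The two determinations of $R_\mu z$, for rays passing on either side of $a$, continue analytically in $t$. Their difference is
$$c(\hbar)\,e^{-\mu(a-t)/\hbar},\qquad c=O(1/\hbar),\quad c\not\equiv0. \tag{10}$$
Indeed, $\hbar c$ is the Laplace transform of the nonzero difference between the two branches of $z$ beyond $a$.

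Let $u_i^\pm$ be the determinations of $R_{\lambda_i}z$ given by (G1). Each is $O(1/\hbar)$ on its own closed side of $W_i$, in the regions named in (G1). Put
$$E_i=u_i^--u_i^+=c_i(\hbar)\,e^{-\lambda_i(a_i-t)/\hbar}.$$

*Step 1: a candidate for the sum.* Let $\vartheta\in D$ differ from all $\vartheta_j$ with $j\le n$. For each $j\le n$ we solve, in multi-index notation,
$$(\mu_j-\hbar\partial_t)S_j=z\,(u^+)^{n-j}. \tag{11}$$
Suppose that $\ell_j$ leaves through $e_2$; the other case is symmetric.

Call $\mu$ *outward* if $e^{i\vartheta}/\mu$ points into $H_{e_2}$. This is a strict real-linear inequality in $\mu$. The numbers $\mu_j$, $\lambda_2$ and $-\lambda_1$ are outward, and hence so is $\mu_j-l\lambda_1$ for all $l\ge0$.

Let $\mathcal A$ be the algebra of holomorphic functions of $(t,\hbar)$, $t\in H_{e_2}$, that are bounded for $t$ away from $\partial H_{e_2}$ and $\hbar$ in closed subsectors. It is stable under $R_\mu$ for outward $\mu$. In particular it contains $z$ and $u_2^+$. For $g\in\mathcal A$ and $\tilde g=R_{\mu_j-l\lambda_1}g$ we have
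$$(\mu_j-\hbar\partial_t)\big(\tilde g\,(u_1^+)^l\big)=g\,(u_1^+)^l+l\,z\tilde g\,(u_1^+)^{l-1}.$$
Descending on $l$, we obtain a solution $S_j$ of (11) that is a polynomial in $u_1^+$ with coefficients in $\mathcal A$. Continue it into $\Delta$ by (11).

By Cauchy's theorem, changing $\vartheta$ only continues $S_j$ analytically in $\hbar$, as long as $\ell_j$ leaves through the same side. Define
$$S(\hbar)=\sum_{j\le n}\binom nj\,E^j(t_0)\,S_j(t_0).$$

*Step 2: $S$ is the Borel sum.* Take $t_j\in\ell_j$ just beyond the point where $\ell_j$ leaves $\Delta$. Integrating (11) gives
$$E^j(t_0)S_j(t_0)=c^j\Big(\frac1\hbar\int_{t_0}^{t_j}e^{-\omega_j/\hbar}z\,(u^+)^{n-j}dt+e^{-\omega_j(t_j)/\hbar}S_j(t_j)\Big).$$
By symmetry, assume that $\ell_0$ meets $W_1$ no later than $W_2$. Integrate along three segments:

1. along $\ell_0$ from $t_0$ to its crossing $q$ with $W_1$;
2. along $\ell_{(j_1,0)}$ from $q$ to $W_2$;
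3. along $\ell_j$ from there to $t_j$.

The segments join because $e^{-i\vartheta}\lambda_i(a_i-t)$ is real and positive on $W_i\cap B$. Let $\omega$ denote $\omega_0$, $\omega_{(j_1,0)}$ and $\omega_j$ on the three segments respectively. Then $e^{-i\vartheta}\omega$ is real, starts at $0$, increases along each segment, and has nonnegative jumps at the walls. So it is bounded below by a positive constant from $q$ onward.

On the third segment $u_i^+=O(1/\hbar)$, and $S_j(t_j)$ grows at most like a power of $1/\hbar$. So the third segments and the boundary terms are exponentially small.

The second segment does not depend on $j_2$. Summing over $j_2$ by the binomial formula turns its integrand into
$$\binom{n_1}{j_1}c_1^{j_1}\,e^{-\omega_{(j_1,0)}/\hbar}\,z\,(u_1^+)^{n_1-j_1}(u_2^-)^{n_2}.$$
This is exponentially small too, since the segment lies in $B$, on the plus side of $W_1$ and the minus side of $W_2$.

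The first segment does not depend on $j$. Summing over $j$ gives
$$\frac1\hbar\int_{t_0}^qe^{-\lambda_3(t-t_0)/\hbar}\,z\,(u^-)^n\,dt .$$
Insert the integrals defining $u_i^-$. Up to an exponentially small error, the result is
$$\hbar^{-1-|n|}\int e^{-(\xi_0+\dots+\xi_{|n|})/\hbar}\,\Theta(\xi)\,d\xi$$
over a small simplex at the origin of $(e^{i\vartheta}\mathbb R_+)^{1+|n|}$, with $\Theta$ holomorphic at $0$. Integrate first over the level sets of $\sum\xi_l$. This gives a truncated Laplace transform of a convergent series, so there is a Gevrey-1 expansion, obtained by termwise integration. Termwise integration replaces $R_\mu$ by $\sum_l\mu^{-l-1}(\hbar\partial_t)^l$, so the expansion is $\hat S_n(t_0)$.

The same function $S$ serves for all nearby $\vartheta$. The expansion therefore holds on a sector of opening $>\pi$, and $S$ is the Borel sum in direction $\vartheta$.

*Step 3: the jump.* As $\vartheta$ crosses $\vartheta_n$, the exit side of $\ell_n$ changes. The exit sides of the other $\ell_j$, $j\le n$, do not. Since $S_n=R_{\mu_n}z$, formula (10) at the vertex $b$ shows that $S$ jumps by
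$$E^n(t_0)\,c(\hbar)\,e^{-\mu_n(b-t_0)/\hbar}\not\equiv0.$$
If the series were summable in direction $\vartheta_n$, the sums on the two sides would agree. ∎

### From an interval to all directions

For each value $\vartheta_j\in D$, apply Proposition 8 to a minimal index with that value. By (G3), every open subinterval of $D$ contains a direction in which some $\hat S_n(t_0)$ is not summable. Note also that $s^N\hat S(s^k)$ is $k$-summable in direction $\sigma$ exactly when $\hat S$ is 1-summable in direction $k\sigma$.

Fix $t_0\in B_0$, a constant $C$, and an open sector $\Sigma$ of opening $>\pi/k$ whose bisector $\sigma$ satisfies $k\sigma\in D+2\pi\mathbb Z$. Consider the set of $F\in\ell^1$ for which some function on $\Sigma$ satisfies (3), with this $C$, for the series $\hat y_3(s\cdot(z(t_0),\epsilon^*))$.

The coefficients of this series are continuous linear functions of $F$, so the set is closed by Montel's theorem. If it had an interior point, then by linearity every $F$ would give a series with a sum on $\Sigma$. All $\hat S_n(t_0)$ would then be summable throughout a fixed subinterval of $D$, which is false. So the set is nowhere dense.

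Apply Baire's theorem, with $C$ an integer, $\Sigma$ given by rational data, and $t_0$ in a countable dense subset of $B_0$. We obtain an $F$ for which, at all these $t_0$, the series is summable in no direction with $k\sigma\in D+2\pi\mathbb Z$.

Multiplying the right side of (9) by $e^{i\alpha}$ replaces $\hat S_n(\hbar)$ by $\hat S_n(e^{-i\alpha}\hbar)$. The same argument then gives a system with $D+\alpha$ in place of $D$, at the same points $t_0$. Finitely many translates of $D$ cover the circle. The direct sum of the corresponding systems proves Theorem 4, with $\Omega=z(B_0)$. ∎
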